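\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\F}{\mathrm F}
\newcommand{\Pw}{\mathrm P}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\oU}{\overline U}
\newcommand{\uU}{\underline U}
\newcommand{\tU}{\widetilde U}
\newcommand{\txi}{\widetilde\xi}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

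\begin{document}

\title{Doubly nonlinear evolution equations without Young measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and approximation theorem of Mielke,
Rossi and Savar\'e for doubly nonlinear evolution equations with nonsmooth,
nonconvex energies and state-dependent dissipation. The hypotheses are
unchanged and all conclusions are recovered. Young measures and their chain
rule are replaced by Fatou's lemma for one real-valued sequence and a suitably
chosen measurable selection. The argument also gives strong $L^1$-convergence
of the dual dissipation and of the power.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{doubly nonlinear evolution equation}
\begin{equation}\label{dne}
 \partial\Psi_{u(t)}(u'(t))+\F_t(u(t))\ni0\quad\text{in }V^*
 \quad\text{for a.a.\ }t\in(0,T).
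\end{equation}
The state space $V$ is a separable reflexive Banach space, the dissipation
potentials $\Psi_u$ are convex and superlinear, and $\F_t$ is a multivalued
subdifferential of an energy $\cE_t$. The energy may be nonconvex in $u$ and
nonsmooth in both variables. The place of $\partial_t\cE$ is taken by a power
$\Pw_t(u,\xi)$, which also depends on the force $\xi\in\F_t(u)$.

Mielke, Rossi and Savar\'e \cite[Thm.\,4.4]{MRS} proved that the variational
Euler scheme converges, along a sequence of time steps, to a solution of
\eqref{dne} that obeys an energy identity. They also showed that the energy and
both dissipation integrals converge. Our aim is to prove this whole statement by
simpler means.

The difficulty lies in the discrete forces, which are only weakly compact in
$L^1(0,T;V^*)$. We recall how it has been handled in three settings.
\begin{enumerate}[\bf 1.]
\item \textbf{\emph{Convex energies.}} Here $\F_t(u)$ is convex, and the weak
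limit of the discrete forces is again an admissible force. This is the setting
of \cite{CoVi,Colli}.

\item \textbf{\emph{Dissipation given by a function of the norm.}} In De
Giorgi's metric approach the force is replaced by a real number, the slope, and
one passes to the limit with Fatou's lemma. See \cite{Amb},
\cite[Thm.\,2.3.3]{AGS} and, for general functions of the norm, \cite{RMS}. The
convexity of $\F_t(u)$ plays no role, but the potentials allowed in
\eqref{dne} are not covered.

\item \textbf{\emph{General energies and potentials.}} Following the treatment
of Hilbertian gradient flows in \cite{RS}, the proof in \cite{MRS} associates a
Young measure on $V\times V^*\times\R$ with the velocities, forces and powers.
It needs compactness and lower semicontinuity theorems for Young measures in
the weak topology \cite{Balder,Stef}, an extension of the chain rule to such
measures, and a measurable minimization to return from the measure to a
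function; see \cite[Sec.\,6 and Apps.\,A,\,B]{MRS}. The extensions in
\cite{BEM,Ruf} also use Young measures. Recently, Pinzi, Riva and Savar\'e
\cite{PRS} obtained existence results from the superposition principle, a
minimax theorem and a Hamilton--Jacobi inequality. Their method involves no time
discretization, so it does not address the convergence of the scheme.
\end{enumerate}

We show that the third setting can be treated almost like the second. We apply
Fatou's lemma to the dual dissipation minus the power, and use the pointwise
lower limit of this quantity to define a set $\cA(t)$ of candidate forces.
\emph{Every} measurable selection of $\cA$ turns out to satisfy the equation. We
therefore choose a selection that fails the required identities whenever some
candidate does, and conclude that at almost every time no candidate fails them.
This gives the finer convergences which in \cite{MRS} are read off from the
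Young measure. Besides elementary real and convex analysis, we use only the von
Neumann--Aumann selection theorem and Dunford's compactness theorem. Both are
needed in \cite{MRS} as well.

Several ingredients are borrowed. The scheme, and the way in which an upper
energy estimate is played against the chain rule, are those of \cite{MRS} and go
back to De Giorgi. Lemma~\ref{l:dg} is the discrete energy inequality of
\cite[Lemma\,6.1]{MRS}, for which we give a shorter proof along the same lines;
see \cite{MR} for a detailed study of this inequality. The use of Fatou's lemma
and of its equality case is modelled on \cite{AGS}. The related slope
$\inf_\xi\Psi^*(-\xi)$ appears in \cite{MR,PRS}, and pointwise cluster points
are selected in Fatou's lemma in several dimensions \cite{Sch,Art}. To our
knowledge, the sets $\cA(t)$ and the above choice of a selection have not been
used for \eqref{dne} before.

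The \textbf{plan of the paper} is the following. Section~\ref{s:simple}
explains the idea in a special case. Section~\ref{s:main} contains the
assumptions, the scheme and the theorem, and Section~\ref{s:proofs} the complete
proof. The textbook results that we quote are stated in the Appendix.

\head{Basic set-up and notation.}
We write $\|\cdot\|$ and $\|\cdot\|_*$ for the norms of $V$ and $V^*$, and
$\weakto$ for weak convergence. The energy
$\cE:[0,T]\times V\to(-\infty,+\infty]$ has domain $[0,T]\times D$, and
$\cG(u):=\sup_{t\in[0,T]}\cE_t(u)$. The graph of
$\F:[0,T]\times D\rightrightarrows V^*$ is
$\{(t,u,\xi):\xi\in\F_t(u)\}$. The convex subdifferential and the conjugate of
$\Psi_u$ are $\partial\Psi_u$ and $\Psi_u^*$. Measurability in time refers to
Lebesgue measure.

\section{The argument in a simplified setting}\label{s:simple}

This section is an outline and is not used later. Let $\cE$ and $\F$ be
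independent of $t$, let $\Pw=0$, and let $\Psi$ be independent of $u$. The scheme
produces curves $U_k\to u$ and forces $\txi_k$ with
\[
 \cE(U_k(T))+\int_0^T\big(\Psi(U_k')+\Psi^*(-\txi_k)\big)\dd t\le\cE(u_0).
\]
Closedness of $\F$ does not tell us that the weak limit of $(\txi_k)$ lies in
$\F(u)$. For instance, the energy $\min_{\eta=\pm1}(1+u^2-\eta u)$ on $\R$ has the
marginal subdifferential $\F(0)=\{-1,1\}$, and functions with values in this set
can converge weakly to $0$. We ignore the weak limit and put
\[
 g(t):=\liminf_{k\to\infty}\Psi^*(-\txi_k(t)),\qquad
 \cA(t):=\{\zeta\in\F(u(t)):\Psi^*(-\zeta)\le g(t)\}.
\]
If $g(t)<\infty$, a subsequence of $(\txi_k(t))$, depending on $t$, converges
weakly to a point of $\cA(t)$. For any measurable selection $\xi$ of $\cA$, the
chain rule, the Fenchel--Young inequality and Fatou's lemma give
\[
 \cE(u_0)-\cE(u(T))\le\int_0^T\la-\xi,u'\ra\dd t
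 \le\int_0^T\big(\Psi(u')+g\big)\dd t\le\cE(u_0)-\cE(u(T)).
\]
Hence $-\xi\in\partial\Psi(u')$ almost everywhere. Since $\xi$ was arbitrary, the
same holds for all elements of $\cA(t)$ at almost every $t$, and this controls the
cluster points of the discrete forces.

\section{Main result}\label{s:main}

\subsection{Assumptions}
The hypotheses are those of \cite[Sec.\,4.1]{MRS}, with the same numbering.

\head{Assumptions on the dissipation potentials.}
\begin{itemize}
\item[($\Psi_1$)] For each $u\in D$, the function $\Psi_u:V\to[0,\infty)$ is
convex and lower semicontinuous, $\Psi_u(0)=0$, and
\begin{equation}\label{rad}
 \Psi_u^*\ \text{ is constant on }\partial\Psi_u(v)\quad\text{for every }v\in V.
\end{equation}
\item[($\Psi_2$)] For each $R>0$ we have $\Psi_u(v)/\|v\|\to\infty$ as
$\|v\|\to\infty$ and $\Psi_u^*(w)/\|w\|_*\to\infty$ as $\|w\|_*\to\infty$,
uniformly on $\{\cG(u)\le R\}$.
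\item[($\Psi_3$)] Let $u_k\to u$ with $\sup_k\cG(u_k)<\infty$. Then
$\liminf_k\Psi_{u_k}(v_k)\ge\Psi_u(v)$ whenever $v_k\weakto v$, and for every
$v\in V$ there are $v_k\to v$ with $\Psi_{u_k}(v_k)\to\Psi_u(v)$.
\end{itemize}

\head{Assumptions on the energy functional.}
There are positive constants $C_0,C_1,C_2$ such that the following hold.
\begin{itemize}
\item[(E$_0$)] Each $\cE_t$ is lower semicontinuous, $\cE_t\ge C_0$, and the graph
of $\F$ is a Borel set.
\item[(E$_1$)] \emph{Coercivity.} Each $\cE_t$ has compact sublevels.
\item[(E$_2$)] \emph{Sum rule.} If $u\in D$, $r>0$ and $v$ minimizes
$r\Psi_u((\cdot-u)/r)+\cE_t(\cdot)$, then some $\zeta\in\F_t(v)$ satisfies
$-\zeta\in\partial\Psi_u((v-u)/r)$.
\item[(E$_3$)] \emph{Lipschitz continuity.}
$|\cE_t(u)-\cE_s(u)|\le C_1\cE_t(u)|t-s|$ for $u\in D$ and $s,t\in[0,T]$.
\item[(E$_4$)] \emph{Power.} $\Pw$ is a real Borel function on the graph of $\F$,
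and for $t<T$ and $\xi\in\F_t(u)$
\[
 \liminf_{h\downarrow0}\frac{\cE_{t+h}(u)-\cE_t(u)}h\le\Pw_t(u,\xi)\le C_2\cG(u).
\]
\item[(E$_5$)] \emph{Chain-rule inequality.} Let $u\in\AC([0,T];V)$ and
$\xi\in L^1(0,T;V^*)$ satisfy $\sup_t\cE_t(u(t))<\infty$, $\xi(t)\in\F_t(u(t))$
a.e., and $\int_0^T(\Psi_u(u')+\Psi_u^*(-\xi))\dd t<\infty$. Then
$t\mapsto\cE_t(u(t))$ is absolutely continuous, and
\[
 \frac{\mathrm d}{\mathrm dt}\cE_t(u(t))\ge\la\xi(t),u'(t)\ra+\Pw_t(u(t),\xi(t))
 \quad\text{for a.a.\ }t.
\]
\item[(E$_6$)] \emph{Closedness.} Let $t\in[0,T]$, $u_k\to u$,
$\F_t(u_k)\ni\xi_k\weakto\xi$, $\Pw_t(u_k,\xi_k)\to p\in\R$ and
$\cE_t(u_k)\to e\in\R$. Then $\xi\in\F_t(u)$, $p\le\Pw_t(u,\xi)$ and $e=\cE_t(u)$.
\end{itemize}

\subsection{Approximation}
For $u\in D$ and $0\le s<t\le T$ put
\[
 \Phi_{s,u}(t,v):=(t-s)\,\Psi_u\Big(\frac{v-u}{t-s}\Big)+\cE_t(v).
\]
Let $\cM_{s,u}(t)$ be the set of pairs $(v,\zeta)$ such that
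\[
 v\text{ minimizes }\Phi_{s,u}(t,\cdot),\qquad \zeta\in\F_t(v),\qquad
 -\zeta\in\partial\Psi_u\Big(\frac{v-u}{t-s}\Big).
\]
Fix $u_0\in D$ and a partition $0=t_0<\dots<t_N=T$ with fineness
$\tau:=\max_n(t_n-t_{n-1})$. An \emph{approximate solution} is a measurable pair
$(\tU,\txi):(0,T]\to V\times V^*$ such that, with $U^0:=u_0$ and $U^n:=\tU(t_n)$,
\[
 (\tU(t),\txi(t))\in\cM_{t_{n-1},U^{n-1}}(t)\quad\text{for }t\in(t_{n-1},t_n],
 \quad n=1,\dots,N.
\]
Thus $(U^n)$ solves the variational Euler scheme and $\tU$ is De Giorgi's
variational interpolant. On $(t_{n-1},t_n]$ we set $\oU:=U^n$ and $\uU:=U^{n-1}$,
and we denote by $U$ the piecewise affine interpolant of $(U^n)$. All
interpolants take the value $u_0$ at $t=0$.

The nodes in \cite{MRS} are $t_n=n\tau$, and the last one may exceed $T$. Since
the energy is given only on $[0,T]$, we end the last step at $T$. If the system is
given on a longer interval, the theorem below can be applied there.

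\subsection{Main existence result}

\begin{definition}
A \emph{solution pair} is a pair $(u,\xi)\in\AC([0,T];V)\times L^1(0,T;V^*)$ with
\[
 \xi(t)\in\F_t(u(t)),\qquad-\xi(t)\in\partial\Psi_{u(t)}(u'(t))
 \qquad\text{for a.a.\ }t\in(0,T),
\]
which satisfies, for all $0\le s\le t\le T$, the energy identity
\begin{equation}\label{enid}
 \cE_t(u(t))+\int_s^t\big(\Psi_u(u')+\Psi_u^*(-\xi)\big)\dd r
 =\cE_s(u(s))+\int_s^t\Pw_r(u,\xi)\dd r.
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Thm.\,4.4]{MRS}}]\label{th}
Assume \textup{($\Psi_1$)--($\Psi_3$)} and \textup{(E$_0$)--(E$_6$)}, and let
$u_0\in D$. Then every partition admits an approximate solution. Given any
approximate solutions $(\tU_k,\txi_k)$ on partitions of fineness $\tau_k\to0$,
there are a subsequence and a solution pair $(u,\xi)$ with $u(0)=u_0$ such that,
for all $0\le s\le t\le T$,
\begin{subequations}
\begin{gather}
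 \oU_k,\ \uU_k,\ U_k,\ \tU_k\to u\quad\text{uniformly on }[0,T],\label{c1}\\
 U_k\weakto u\quad\text{in }W^{1,1}(0,T;V),\label{c2}\\
 \cE_t(\oU_k(t))\to\cE_t(u(t)),\label{c3}\\
 \int_s^t\Psi_{\uU_k}(U_k')\dd r\to\int_s^t\Psi_u(u')\dd r,\label{c4}\\
 \int_s^t\Psi^*_{\uU_k}(-\txi_k)\dd r\to\int_s^t\Psi_u^*(-\xi)\dd r.\label{c5}
\end{gather}
\end{subequations}
If every $\Psi_u^*$ is strictly convex, then also $\txi_k\weakto\xi$ in
$L^1(0,T;V^*)$.
\end{theorem}

\begin{remark}
The proof gives slightly more. Along the subsequence,
$\Psi^*_{\uU_k}(-\txi_k)\to\Psi^*_u(-\xi)$ and
$\Pw_t(\tU_k,\txi_k)\to\Pw_t(u,\xi)$ almost everywhere and strongly in $L^1(0,T)$.
The conclusion $e=\cE_t(u)$ in (E$_6$) is never used.
\end{remark}

\section{Proofs}\label{s:proofs}

\noindent\textbf{Plan of the proof of Theorem~\ref{th}.}
Section~\ref{ss:dg} deals with one step of the scheme, Section~\ref{ss:comp}
constructs the curve $u$, and Section~\ref{ss:limit} constructs the force $\xi$
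and concludes. The hypotheses of the theorem are in force throughout.

\subsection{Discrete energy inequality}\label{ss:dg}
By (E$_3$),
\begin{equation}\label{exp}
 \cE_t(v)\le e^{C_1|t-s|}\cE_s(v)\qquad\text{for all }s,t\in[0,T],\ v\in V.
\end{equation}
In particular, $\cE$ is jointly lower semicontinuous and $\cG$ is finite on $D$.
By (E$_0$)--(E$_2$), the sets $\cM_{s,u}(t)$ are nonempty. Comparison with $u$
shows that
\begin{equation}\label{compare}
 \cE_t(v)\le\Phi_{s,u}(t,v)\le\cE_t(u)\qquad\text{for }(v,\zeta)\in\cM_{s,u}(t).
\end{equation}

\begin{lemma}\label{l:dg}
Let $u\in D$ and $0\le s<t\le T$. Then $\cM_{s,u}$ has a measurable selection on
$(s,t]$, and every such selection $(v,\zeta)$ satisfies
\begin{equation}\label{dg}
 \Phi_{s,u}(t,v(t))+\int_s^t\big(\Psi_u^*(-\zeta(r))-\Pw_r(v(r),\zeta(r))\big)\dd r
 \le\cE_s(u).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_{s,u}$, $\phi(r):=\min\Phi(r,\cdot)$ for $r>s$, and
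$\phi(s):=\cE_s(u)$. Let $s<r<r'$ and let $v$ minimize $\Phi(r,\cdot)$. The
function $\rho\mapsto\rho\Psi_u((v-u)/\rho)$ is nonincreasing, because $\Psi_u$ is
convex and vanishes at $0$. Hence (E$_3$) and \eqref{compare} give
\[
 \phi(r')-\phi(r)\le\Phi(r',v)-\Phi(r,v)\le\cE_{r'}(v)-\cE_r(v)
 \le C_1\cG(u)(r'-r).
\]
The same bound holds for $r=s$, since $\phi(r')\le\cE_{r'}(u)$. So $\phi$ is the
sum of a nonincreasing and a linear function. It is therefore Borel and
differentiable almost everywhere, with $\phi'$ integrable and
\begin{equation}\label{mono}
 \phi(t)-\phi(s)\le\int_s^t\phi'(r)\dd r.
\end{equation}
Since $\phi$, $\Phi$ and the graph of $\F$ are Borel and the graph of
$\partial\Psi_u$ is closed, the graph of $\cM_{s,u}$ is Borel.
Theorem~\ref{t:sel} provides a measurable selection.

Now let $\phi$ be differentiable at $r\in(s,t)$, let $(v,\zeta)\in\cM_{s,u}(r)$, and
put $\rho:=r-s$ and $z:=(v-u)/\rho$. By \eqref{maxf}, the one-sided derivatives of
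$\lambda\mapsto\Psi_u(\lambda z)$ at $\lambda=1$ are the maximum and the minimum of
$\la w,z\ra=\Psi_u(z)+\Psi_u^*(w)$ over $w\in\partial\Psi_u(z)$. By \eqref{rad},
both equal $\la-\zeta,z\ra$. Therefore
\[
 \frac{\mathrm d}{\mathrm dh}\Big|_{h=0}(\rho+h)\Psi_u\Big(\frac{\rho z}{\rho+h}\Big)
 =\Psi_u(z)-\la-\zeta,z\ra=-\Psi_u^*(-\zeta).
\]
Together with (E$_4$), this yields
\[
 \phi'(r)\le\liminf_{h\downarrow0}\frac{\Phi(r+h,v)-\Phi(r,v)}h
 \le-\Psi_u^*(-\zeta)+\Pw_r(v,\zeta).
\]
Inserting this into \eqref{mono} proves \eqref{dg}. The integrand there is bounded
from below, by (E$_4$), \eqref{exp} and \eqref{compare}.
\end{proof}

Applying the lemma on one interval after another, we obtain an approximate
solution for every partition.

\subsection{A priori estimates and compactness}\label{ss:comp}
Put
\[
 R:=e^{2C_1T}\cE_0(u_0),\qquad K:=\{v\in V:\cG(v)\le R\},\qquad
 L:=\max\{C_1,C_2\}R.
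\]
The set $K$ is compact by (E$_0$) and (E$_1$). By (E$_3$) and (E$_4$), for $v\in K$
the map $t\mapsto\cE_t(v)$ is $L$-Lipschitz, and $|\Pw_t(v,\zeta)|\le L$ for $t<T$
and $\zeta\in\F_t(v)$. The functions $\Psi_v$ and $\Psi_v^*$ are nonnegative, so by
($\Psi_2$) for each $M>0$ there is $c_M\ge0$ with
\begin{equation}\label{super}
 \Psi_v(z)\ge M\|z\|-c_M,\qquad\Psi_v^*(w)\ge M\|w\|_*-c_M
 \qquad(v\in K,\ z\in V,\ w\in V^*).
\end{equation}
The first inequality implies that $\Psi_v^*(w)\le c_M$ for $v\in K$ and
$\|w\|_*\le M$.

The next lemma is a standard fact about Mosco convergence, cf.\
\cite[Chap.\,3]{Att}.

\begin{lemma}\label{l:mosco}
Let $v_k\to v$ in $K$. If $w_k\weakto w$ in $V^*$, then
$\liminf_k\Psi^*_{v_k}(w_k)\ge\Psi_v^*(w)$. Moreover,
$\Psi^*_{v_k}(w)\to\Psi^*_v(w)$ for every $w\in V^*$.
\end{lemma}

\begin{proof}
Given $z\in V$, choose $z_k\to z$ with $\Psi_{v_k}(z_k)\to\Psi_v(z)$. Then
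$\Psi^*_{v_k}(w_k)\ge\la w_k,z_k\ra-\Psi_{v_k}(z_k)\to\la w,z\ra-\Psi_v(z)$, and
the first claim follows by taking the supremum over $z$. For the second, choose
$z_k$ with $0\le\Psi^*_{v_k}(w)\le\la w,z_k\ra-\Psi_{v_k}(z_k)+1/k$. By
\eqref{super} with $M>\|w\|_*$, the sequence $(z_k)$ is bounded. Along a subsequence
that attains the upper limit and on which $z_k\weakto z$, ($\Psi_3$) gives
$\limsup_k\Psi^*_{v_k}(w)\le\la w,z\ra-\Psi_v(z)\le\Psi_v^*(w)$.
\end{proof}

In particular, $(v,z)\mapsto\Psi_v(z)$ and $(v,w)\mapsto\Psi_v^*(w)$ are lower
semicontinuous, hence Borel, on $K\times V$ and $K\times V^*$. Together with
(E$_0$) and (E$_4$), this shows that all functions below are measurable, and that
all sets to which we apply Theorem~\ref{t:sel} are product measurable.

For approximate solutions $(\tU_k,\txi_k)$ with $\tau_k\to0$, we introduce the real
functions of time
\[
 a_k:=\Psi_{\uU_k}(U_k'),\qquad b_k:=\Psi^*_{\uU_k}(-\txi_k),\qquad
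 p_k:=\Pw_t(\tU_k,\txi_k),\qquad g_k:=b_k-p_k.
\]

\begin{proposition}\label{p:comp}
The functions $\tU_k$, $\oU_k$, $\uU_k$ take values in $K$, the sequences $(U_k')$
and $(\txi_k)$ are uniformly integrable, and
\begin{equation}\label{edi}
 \cE_t(\oU_k(t))+\int_0^ta_k\dd r+\int_0^tg_k\dd r\le\cE_0(u_0)+2L\tau_k
 \qquad\text{for all }t\in[0,T].
\end{equation}
Along a subsequence, \eqref{c1} and \eqref{c2} hold for some $u\in\AC([0,T];V)$
with values in $K$ and $u(0)=u_0$, and
\begin{equation}\label{lsc}
 \int_0^t\Psi_u(u')\dd r\le\liminf_{k\to\infty}\int_0^ta_k\dd r<\infty
 \qquad\text{for all }t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
\emph{Estimates.} We omit the index $k$. For $t\in(t_{n-1},t_n]$, \eqref{compare}
and \eqref{exp} give
$\cE_t(\tU(t))\le e^{C_1(t-t_{n-1})}\cE_{t_{n-1}}(U^{n-1})$. By induction,
$\cE_t(\tU(t))\le e^{C_1t}\cE_0(u_0)$, so $\tU(t)\in K$ by \eqref{exp}. In
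particular, $|p|\le L$ and $g\ge-L$ on $(0,T)$. Adding \eqref{dg} over the first $n$
intervals, we get
\[
 \cE_{t_n}(U^n)+\int_0^{t_n}(a+g)\dd r\le\cE_0(u_0).
\]
Replacing $t_n$ by $t\in(t_{n-1},t_n]$ increases each of the two terms by at most
$L\tau$, which proves \eqref{edi}. For $n=N$ we obtain
$\int_0^T(a+b)\dd r\le S:=\cE_0(u_0)+LT$. Thus \eqref{super} and \eqref{compare}
yield, for every $M>0$ and every measurable $I\subset(0,T)$,
\begin{equation}\label{ui}
 \int_I\big(\|U'\|+\|\txi\|_*\big)\dd r\le\frac{S+2c_M|I|}M,\qquad
 \sup_t\|\tU(t)-\uU(t)\|\le\frac{R+c_M\tau}M.
\end{equation}

\emph{Compactness.} By the first bound in \eqref{ui}, $(U_k')$ and $(\txi_k)$ are
uniformly integrable and $(U_k)$ is equicontinuous. The values of $U_k$ lie in the
compact set $\{(1-\theta)x+\theta y:x,y\in K,\ \theta\in[0,1]\}$. The
Arzel\`a--Ascoli theorem and Theorem~\ref{t:dunford} give a subsequence with
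$U_k\to u$ uniformly and $U_k'\weakto u'$ in $L^1(0,T;V)$. The second bound in
\eqref{ui} also applies at the nodes, so the distances between the four
interpolants tend to $0$ uniformly. This proves \eqref{c1} and \eqref{c2}, and
$u(t)\in K$ because $K$ is closed.

\emph{Lower semicontinuity.} We use the classical duality argument, cf.\
\cite{Rock}. By Theorem~\ref{t:sel} there is a measurable $w$ with
$w(r)\in\partial\Psi_{u(r)}(u'(r))$ for a.a.\ $r$. Let
$I_M:=\{r\in(0,t):\|w(r)\|_*\le M\}$. Since $a_k\ge0$,
\[
 \int_0^ta_k\dd r\ge\int_{I_M}\big(\la w,U_k'\ra-\Psi^*_{\uU_k}(w)\big)\dd r
 \ \longrightarrow\ \int_{I_M}\big(\la w,u'\ra-\Psi^*_u(w)\big)\dd r
 =\int_{I_M}\Psi_u(u')\dd r.
\]
Here we used \eqref{c2}, Lemma~\ref{l:mosco}, and dominated convergence with the
bound $c_M$. Letting $M\to\infty$ gives \eqref{lsc}.
\end{proof}

\subsection{Proof of Theorem~\ref{th}}\label{ss:limit}
We work with the subsequence and the curve $u$ of Proposition~\ref{p:comp}, and
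define
\[
 g(t):=\liminf_{k\to\infty}g_k(t),\qquad
 \cA(t):=\big\{\zeta\in\F_t(u(t)):\ \Psi^*_{u(t)}(-\zeta)\le g(t)+\Pw_t(u(t),\zeta)\big\}.
\]
Since $g_k\ge-L$, Fatou's lemma and \eqref{edi} show that $g\in L^1(0,T)$.

\head{Step 1: pointwise limits of the forces.}
Fix $t\in(0,T)$ with $g(t)<\infty$, and take any subsequence along which
$g_k(t)\to g(t)$. The numbers $p_k(t)$, $b_k(t)=g_k(t)+p_k(t)$ and
$\cE_t(\tU_k(t))$ are bounded along it, and so is $\txi_k(t)$ by \eqref{super}.
Along a further subsequence these numbers converge and $\txi_k(t)\weakto\zeta$. By
\eqref{c1}, (E$_6$) and Lemma~\ref{l:mosco},
\begin{equation}\label{cluster}
 \zeta\in\F_t(u(t)),\qquad
 \Psi^*_{u(t)}(-\zeta)\le\lim b_k(t)=g(t)+\lim p_k(t)\le g(t)+\Pw_t(u(t),\zeta).
\end{equation}
Thus $\zeta\in\cA(t)$. In particular, $\cA(t)\neq\emptyset$ for a.a.\ $t$.

\head{Step 2: choice of the force.}
For a.a.\ $t$, every $\zeta\in\cA(t)$ satisfies
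\begin{equation}\label{two}
 \la-\zeta,u'(t)\ra\le\Psi_{u(t)}(u'(t))+\Psi^*_{u(t)}(-\zeta)
 \le\Psi_{u(t)}(u'(t))+g(t)+\Pw_t(u(t),\zeta).
\end{equation}
Let $\cB(t)$ be the set of those $\zeta\in\cA(t)$ for which at least one of the two
inequalities is strict. We apply Theorem~\ref{t:sel} to $\cB$, and to $\cA$ at the
remaining times. This gives a measurable function $\xi$ such that, for a.a.\ $t$,
\begin{equation}\label{choice}
 \xi(t)\in\cA(t),\qquad\text{and}\qquad
 \xi(t)\in\cB(t)\ \text{ whenever }\cB(t)\ne\emptyset.
\end{equation}
Since $0\le\Psi^*_u(-\xi)\le g+L$, the function $\Psi^*_u(-\xi)$ is integrable, and
$\xi\in L^1(0,T;V^*)$ by \eqref{super}.

\head{Step 3: the equation and the energy identity.}
By Step 2 and \eqref{lsc}, the chain rule (E$_5$) applies to $(u,\xi)$. With
\eqref{two} it gives, almost everywhere,
\begin{equation}\label{three}
\begin{aligned}
 -\frac{\mathrm d}{\mathrm dt}\cE_t(u(t))&\le\la-\xi,u'\ra-\Pw_t(u,\xi)\\
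 &\le\Psi_u(u')+\Psi_u^*(-\xi)-\Pw_t(u,\xi)\le\Psi_u(u')+g.
\end{aligned}
\end{equation}
We integrate over $(0,t)$. Then we use the lower semicontinuity of $\cE_t$,
\eqref{lsc} and Fatou's lemma, and finally \eqref{edi}:
\begin{equation}\label{loop}
\begin{aligned}
 \cE_0(u_0)&\le\cE_t(u(t))+\int_0^t\Psi_u(u')\dd r+\int_0^tg\dd r\\
 &\le\liminf_k\cE_t(\oU_k(t))+\liminf_k\int_0^ta_k\dd r+\liminf_k\int_0^tg_k\dd r\\
 &\le\limsup_k\Big(\cE_t(\oU_k(t))+\int_0^ta_k\dd r+\int_0^tg_k\dd r\Big)
 \le\cE_0(u_0).
\end{aligned}
\end{equation}
So equality holds throughout \eqref{loop} for every $t$, and hence throughout
\eqref{three} almost everywhere. This has three consequences.

First, $-\xi\in\partial\Psi_u(u')$ almost everywhere, and integrating \eqref{three}
gives \eqref{enid}. Thus $(u,\xi)$ is a solution pair.

Second, the three sequences in \eqref{loop} converge separately, since each obeys
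its own lower bound and their sum tends to the sum of these bounds. This proves
\eqref{c3}, \eqref{c4} and $\int_0^Tg_k\dd r\to\int_0^Tg\dd r$.

Third, $\xi(t)\notin\cB(t)$ for a.a.\ $t$. By \eqref{choice}, $\cB(t)$ is then empty.
In other words, for a.a.\ $t$,
\begin{equation}\label{all}
 -\zeta\in\partial\Psi_{u(t)}(u'(t))\quad\text{and}\quad
 \Psi^*_{u(t)}(-\zeta)=g(t)+\Pw_t(u(t),\zeta)\qquad\text{for \emph{all} }\zeta\in\cA(t).
\end{equation}

\head{Step 4: convergence of the dual dissipation.}
We have $(g-g_k)^+\to0$ almost everywhere and $(g-g_k)^+\le g+L$. Hence
\[
 \int_0^T|g_k-g|\dd r=\int_0^T(g_k-g)\dd r+2\int_0^T(g-g_k)^+\dd r\to0.
\]
Keeping $g$, $\cA$ and $\xi$ fixed, we pass to a last subsequence along which
$g_k\to g$ almost everywhere. Fix a time $t$ at which $g_k(t)\to g(t)<\infty$ and
\eqref{choice} and \eqref{all} hold. By Step 1, every subsequence has a further
subsequence along which $\txi_k(t)\weakto\zeta\in\cA(t)$ and \eqref{cluster} holds.
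By \eqref{all}, the inequalities in \eqref{cluster} are equalities, and both
$-\zeta$ and $-\xi(t)$ belong to $\partial\Psi_{u(t)}(u'(t))$. Using \eqref{rad}, we
find
\[
 \lim b_k(t)=\Psi^*_{u(t)}(-\zeta)=\Psi^*_{u(t)}(-\xi(t)).
\]
The right-hand side does not depend on the subsequence, so $b_k\to\Psi^*_u(-\xi)$
almost everywhere. Consequently $p_k=b_k-g_k\to\Pw_t(u,\xi)$ almost everywhere, and
also in $L^1(0,T)$ because $|p_k|\le L$. Therefore $b_k=g_k+p_k\to\Psi_u^*(-\xi)$ in
$L^1(0,T)$, which proves \eqref{c5}.

\head{Step 5: strictly convex conjugates.}
The elements of $\partial\Psi_v(z)$ minimize $\Psi_v^*-\la\cdot,z\ra$. If $\Psi_v^*$
is strictly convex, there is only one such element. In Step 4 we then always have
$\zeta=\xi(t)$, so $\txi_k(t)\weakto\xi(t)$ for a.a.\ $t$. Since $(\txi_k)$ is
uniformly integrable, Vitali's theorem gives
$\int_0^T\la\txi_k,\varphi\ra\dd r\to\int_0^T\la\xi,\varphi\ra\dd r$ for every
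$\varphi\in L^\infty(0,T;V)$. This means that $\txi_k\weakto\xi$ in $L^1(0,T;V^*)$.
\qed

\appendix
\section{Standard tools}

\begin{theorem}[Measurable projection and selection,
{\cite[Thms.\,III.22, III.23]{CV}}]\label{t:sel}
Let $X$ be a separable Banach space, and let $\Gamma\subset[0,T]\times X$ belong to
the product of the Lebesgue and Borel $\sigma$-algebras. Then the projection $I$ of
$\Gamma$ onto $[0,T]$ is measurable, and there is a measurable $x:I\to X$ with
$(t,x(t))\in\Gamma$ for all $t\in I$.
\end{theorem}

\begin{theorem}[{\cite[Thms.\,IV.1.1, IV.2.1]{DU}}]\label{t:dunford}
If $X$ is a reflexive Banach space, then the dual of $L^1(0,T;X)$ is
$L^\infty(0,T;X^*)$, and every bounded, uniformly integrable sequence in
$L^1(0,T;X)$ has a weakly convergent subsequence.
\end{theorem}

We also use the following facts, see \cite[Chaps.\,1--3]{Phelps}. A convex and lower
semicontinuous function $\Psi:V\to\R$ is continuous, $\partial\Psi(z)$ is nonempty
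for every $z$, and
\begin{equation}\label{maxf}
 \lim_{h\downarrow0}\frac{\Psi(z+hy)-\Psi(z)}h=\max_{w\in\partial\Psi(z)}\la w,y\ra
 \qquad\text{for all }z,y\in V.
\end{equation}
The Fenchel--Young inequality $\la w,z\ra\le\Psi(z)+\Psi^*(w)$ is an equality if and
only if $w\in\partial\Psi(z)$.

\end{document}
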